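# Kirchberg's Dirac eigenvalue estimates from one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirchberg proved five lower bounds for the Dirac eigenvalues of a closed spin manifold, in terms of the Ricci tensor, the Weyl tensor and the full curvature tensor. We derive all five, with the same constants and hypotheses, from a single integration by parts of the curvature against a 2-form, the Schrödinger–Lichnerowicz formula, and Cauchy–Schwarz. No modified twistor operators and no third derivatives are needed. The argument also improves the Weyl tensor estimate.

## 1. Statements

### Notation

Let $(M^n,g)$ be a closed Riemannian spin manifold with Dirac operator $D$, Ricci endomorphism $\rho$, scalar curvature $S$ and Weyl tensor $W$. We assume $n\ge2$ in case (a) below and $n\ge3$ otherwise. Put $\rho^\circ=\rho-\frac Sn\mathrm{Id}$.

Indices refer to a local orthonormal frame $(e_k)$, repeated indices are summed, and all derivatives are tensorial. Vectors and 1-forms act on spinors by Clifford multiplication. For a symmetric endomorphism $h$ of $TM$ write $h_k=h(e_k)$ and $h_{kj}=g(h_k,e_j)$. The spinor curvature and its Weyl part are
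$$C_{jk}=\nabla_j\nabla_k-\nabla_k\nabla_j=\tfrac14e_l\,R(e_j,e_k)e_l,\qquad B_{jk}=\tfrac14e_l\,W(e_j,e_k)e_l .$$
For an endomorphism-valued 2-form $\Phi$ put $\delta\Phi_k=\nabla_j\Phi_{kj}$.

We use the constants of [K]. All extrema are taken over $M$.

- $S_0,S_1$ are the minimum and maximum of $S$, and $\omega=(S_1-S_0)/4$.
- $r_0,r_1$ are the minimum and maximum of $|\rho^\circ|$. The minima of $|\rho|$ and $|S|$ are $|\rho|_0$ and $|S|_0$.
- $\kappa_0,\kappa$ are the smallest and largest Ricci eigenvalues.
- $S_*=S_0$ if $\kappa_0\le0$, and $S_*=S_1$ otherwise. Likewise $S_\star=S_0$ if $\kappa\ge0$, and $S_\star=S_1$ otherwise.
- $\mu,\zeta$ are the maxima of the operator norms of $B(X,Y)$ and $C(X,Y)$ over orthonormal pairs $X,Y$.

With $\varphi$ ranging over unit spinors, put
$$\nu_0=\min\sum_{j,k}|B_{jk}\varphi|^2,\qquad \eta=\max\sum_k|\delta B_k\varphi|^2,\qquad \vartheta=\max\Big(\sum_k|\delta C_k\varphi|^2-\frac{|dS|^2}{16n}\Big).$$
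Finally, abbreviate
$$\Gamma=\nu_0+\frac{r_0^2}{2(n-2)}+\frac{|S|_0^2}{4n(n-1)},\qquad \Gamma'=\nu_0+\frac{(n+2)\,r_0^2}{4n(n-2)}+\frac{|S|_0^2}{4n^2(n-1)} .$$

### Known results

Friedrich [F1] proved that every eigenvalue $\lambda$ of $D$ satisfies $\lambda^2\ge\frac{n}{4(n-1)}S_0$. Friedrich and Kirchberg improved this when $\delta R=0$ or $\delta W=0$ [FK1, FK2]. Kirchberg first removed the divergence condition from the Ricci estimate in [K0], at the cost of a term linear in $\lambda$. He then proved the following five theorems, which are the main results of [K].

**Theorem 1 (Kirchberg).** *Let $\lambda$ be an eigenvalue of $D$ and let $t\ge0$. Then*
$$\alpha(t)\,\lambda^2\ \ge\ \frac{n}{4(n-1)}\,\beta(t)\tag{1}$$
*for each of the following pairs $\alpha,\beta$.*

**(a)** [K, Theorem 3.1]
$$\begin{aligned}\alpha&=1+\tfrac{n}{n-1}\big(\tfrac{S_1}n-\kappa_0+\omega\big)t+\tfrac{n}{2(n-1)}r_1^2t^2,\\ \beta&=S_0+\big(|\rho|_0^2-S_*\kappa_0+S_0\omega\big)t-2\vartheta t^2 .\end{aligned}$$

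**(b)** [K, Theorems 4.1 and 4.2] *With $p=2$, or with $p=1$ if $\delta W=0$:*
$$\begin{aligned}\alpha&=1+p\,n(n-1)\mu^2t^2,\\ \beta&=S_0+4\nu_0t+p\big((n-1)^2\mu^2S_0-4\eta\big)t^2 .\end{aligned}$$

**(c)** [K, Theorem 5.1] *With $p=2$, or with $p=1$ if $\delta R=0$:*
$$\begin{aligned}\alpha&=1+\tfrac{\kappa+\omega}{n-1}\,t+p\,n(n-1)\zeta^2t^2,\\ \beta&=S_0+\big(4\Gamma'+\tfrac{S_0\omega+S_\star\kappa}{n}\big)t+p\big((n-1)^2\zeta^2S_0-(\tfrac{2n-1}n)^2\vartheta\big)t^2 .\end{aligned}$$

**(d)** [K, Theorem 5.2] *With $p=3$, or with $p=2$ if $\delta R=0$:*
$$\begin{aligned}\alpha&=1+\tfrac{S_1}{n(n-1)}\,t+p\big(\tfrac{r_1^2}{4n(n-1)}+n(n-1)\zeta^2\big)t^2,\\ \beta&=S_0+4\Gamma t+p\big((n-1)^2\zeta^2S_0-4\vartheta\big)t^2 .\end{aligned}$$

In [K], inequality (1) is divided by $\alpha(t)$. This is legitimate: $\alpha\ge1$ in (a) and (b), while in (c) and (d) Kirchberg assumes $\beta(t)>0$, which forces $\alpha(t)>0$ by (1).

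The proof in [K] is the only one I know of. It introduces five families of modified twistor operators, computes a Weitzenböck formula for each, and averages these formulas in five ways. Cases (a) and (c) also rest on [FK1, Lemma 1.4]. That lemma comes from a long computation [FK1, Lemma 1.3], which commutes third derivatives of a spinor and evaluates $D^2$ on its first derivatives.

### What is new

We prove the following parameter-free inequalities directly. They imply Theorem 1 at once.

**Theorem 2.** *Let $\lambda$ be an eigenvalue of $D$, and put*
$$x=\tfrac{n-1}{n}\lambda^2-\tfrac{S_0}4,\qquad y=\lambda^2-\tfrac{S_0}4 .$$
*Then $0\le x\le y$, and*
$$\begin{aligned}
&\text{(a)}&\tfrac14|\rho|_0^2+\kappa_0\big(\lambda^2-\tfrac{S_*}4\big)-\omega y-\tfrac{S_1}n\lambda^2&\le 2\sqrt x\,\Big(\tfrac12\sqrt\vartheta+\tfrac12|\lambda|r_1\Big),\\
&\text{(b)}&\nu_0&\le2\sqrt x\,\Big(\sqrt\eta+(n-1)\mu\sqrt x\Big),\\
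&\text{(c)}&\Gamma'-\tfrac\kappa n\big(\lambda^2-\tfrac{S_\star}4\big)-\tfrac{\omega}n y&\le2\sqrt x\,\Big(\tfrac{2n-1}{2n}\sqrt\vartheta+(n-1)\zeta\sqrt y\Big),\\
&\text{(d)}&\Gamma-\tfrac{S_1}{n^2}\lambda^2&\le2\sqrt x\,\Big(\sqrt\vartheta+(n-1)\zeta\sqrt y+\tfrac{1}{2n}|\lambda|r_1\Big).
\end{aligned}$$

The proof pairs $C_{jk}\psi$ with $\Phi_{jk}\psi$, for an eigenspinor $\psi$ and a test 2-form $\Phi$, and integrates by parts once. The choices $\Phi=C$ and $\Phi=B$ already occur inside [FK1, Lemma 1.2] and [FK2, Lemma 3.1]. There are three new points.

1. The Ricci identity, which is the hard step of the earlier proof, is the same integration by parts with $\Phi_{jk}=e_j\rho_k-e_k\rho_j$. The third-order computation disappears.
2. Cauchy–Schwarz applies directly to the resulting identities. The five operator families, their Weitzenböck formulas and the averaging are not needed.
3. The Weyl term involves only the twistor part of $\nabla\psi$, in both of its slots. This gives $\sqrt x$ instead of $\sqrt y$ in (b), and hence a better eigenvalue bound (Section 5).

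No lemma of [K], [K0], [FK1] or [FK2] is assumed.

## 2. Standard facts

We use the following textbook material; see [F2] for the spinorial formulas.

Clifford multiplication is parallel and skew-adjoint, with $XY+YX=-2g(X,Y)$. Hence
$$\operatorname{Re}\langle X\varphi,\varphi\rangle=0,\qquad \operatorname{Re}\langle X\varphi,Y\varphi\rangle=g(X,Y)|\varphi|^2,\qquad e_kh_k=-\operatorname{tr}h$$
for symmetric $h$. The Schrödinger–Lichnerowicz formula is $D^2=\nabla^*\nabla+S/4$. The first Bianchi identity gives the usual contractions
$$e_jC_{jk}=\tfrac12\rho_k,\qquad e_jB_{jk}=0=B_{jk}e_j .\tag{2}$$

For symmetric $h$ define a 2-form $\hat h$ by
$$\hat h_{jk}=e_jh_k-e_kh_j=e_jh_k+h_je_k+2h_{jk}.$$
The Weyl decomposition of the curvature then reads
$$C=B-\hat P,\qquad P=\frac{\rho^\circ}{2(n-2)}+\frac{S}{4n(n-1)}\,\mathrm{Id},\tag{3}$$
where $P$ is half the Schouten tensor.

The second Bianchi identity gives $\nabla_j\rho_j=\frac12dS$ and
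$$e_k\,\delta C_k=\tfrac14dS,\qquad e_k\,\delta B_k=0,\qquad e_j\nabla_j\rho_k=2\,\delta C_k-\tfrac12\partial_kS.\tag{4}$$
The first two formulas are the divergences of (2). For the third, multiply $\nabla_iC_{jk}+\nabla_jC_{ki}+\nabla_kC_{ij}=0$ on the left by $e_ie_j$. By (2), the three terms become $\frac12e_i\nabla_i\rho_k$, then $\frac12e_j\nabla_j\rho_k-2\delta C_k$, and finally $\frac12\partial_kS$.

## 3. Proof of Theorem 2

Let $D\psi=\lambda\psi$ with $\int|\psi|^2=1$. Write $(\varphi,\chi)=\operatorname{Re}\int\langle\varphi,\chi\rangle$, let $\|\cdot\|$ be the $L^2$ norm summed over all indices, and put $\langle f\rangle=\int f|\psi|^2$ for a function $f$.

The twistor part of $\nabla\psi$ is
$$\tau_k=\nabla_k\psi+\tfrac\lambda ne_k\psi .$$
It satisfies $e_k\tau_k=0$ and $\|\tau\|^2=\|\nabla\psi\|^2-\lambda^2/n$. For any spinor-valued 1-form $\varphi$ and any spinor $\chi$, skew-adjointness gives
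$$(\nabla_k\psi,\varphi_k)=(\tau_k,\varphi_k)+\tfrac\lambda n(\psi,e_k\varphi_k),\qquad(\tau_k,e_k\chi)=0,\qquad(\nabla_k\psi,e_k\chi)=-\lambda(\psi,\chi).\tag{5}$$

Five numbers will occur:
$$U=(\nabla_k\psi,\delta C_k\psi),\qquad V=\lambda(\psi,\rho_k\nabla_k\psi)=-\lambda(\nabla_k\psi,\rho_k\psi),\qquad Z=(\tau_k,C_{kj}\nabla_j\psi),$$
$$Q=(\nabla_k\psi,\rho_{kj}\nabla_j\psi),\qquad J=\tfrac14(\nabla_k\psi,(\partial_kS)\psi).$$

### Step 1. One identity and three test forms

For any endomorphism-valued 2-form $\Phi$, antisymmetry and integration by parts give
$$\tfrac12(C_{jk}\psi,\Phi_{jk}\psi)=(\nabla_j\nabla_k\psi,\Phi_{jk}\psi)=(\nabla_k\psi,\ \delta\Phi_k\psi+\Phi_{kj}\nabla_j\psi).\tag{$*$}$$

The left side is algebraic. By (2),
$$(B_{jk}\psi,\hat h_{jk}\psi)=0,\qquad (C_{jk}\psi,\hat h_{jk}\psi)=-(\rho_k\psi,h_k\psi)=-\langle\operatorname{tr}(\rho h)\rangle .$$
Therefore (3) gives $(C_{jk}\psi,B_{jk}\psi)=\|B\psi\|^2$ and
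$$\|C\psi\|^2=\|B\psi\|^2+\Big\langle\frac{|\rho^\circ|^2}{2(n-2)}+\frac{S^2}{4n(n-1)}\Big\rangle .$$
Since $|\rho|^2=|\rho^\circ|^2+S^2/n$, it follows that
$$\|B\psi\|^2\ge\nu_0,\qquad\|C\psi\|^2\ge\Gamma,\qquad\|C\psi\|^2-\tfrac1{4n}\langle|\rho|^2\rangle\ge\Gamma'.\tag{6}$$

*Take $\Phi=B$.* By (2), (4) and (5), both copies of $\nabla\psi$ on the right of $(*)$ may be replaced by $\tau$. Thus
$$\|B\psi\|^2=2(\tau_k,\ \delta B_k\psi+B_{kj}\tau_j).\tag{7}$$

*Take $\Phi=C$.* By (2) and (5),
$$\|C\psi\|^2=2U+2Z+\tfrac1nV.\tag{8}$$

*Take $\Phi=\hat\rho$.* The left side of $(*)$ is $-\frac12\langle|\rho|^2\rangle$. By (4) and the two expressions for $\hat\rho$,
$$\delta\hat\rho_k=\tfrac12e_k\,dS-2\delta C_k+\tfrac12\partial_kS,\qquad \hat\rho_{kj}\nabla_j\psi=e_k\rho_j\nabla_j\psi+\lambda\rho_k\psi+2\rho_{kj}\nabla_j\psi .$$
By (5) and $(\psi,dS\,\psi)=0$, these six terms contribute $0,\,-2U,\,2J$ and $-V,\,-V,\,2Q$ to the right side of $(*)$. Hence
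$$\tfrac14\langle|\rho|^2\rangle+Q+J=U+V.\tag{9}$$

### Step 2. Bounding the terms

Pair $\nabla^*\nabla\psi=(\lambda^2-S/4)\psi$ with $f\psi$, for a real function $f$:
$$(\nabla_k\psi,(\partial_kf)\psi)+\int f|\nabla\psi|^2=\big\langle f(\lambda^2-S/4)\big\rangle .$$
The choice $f=1$ gives $\|\nabla\psi\|^2=\lambda^2-\langle S\rangle/4$. So $\|\nabla\psi\|^2\le y$ and $\|\tau\|^2\le x$, and in particular $0\le x\le y$. The choices $f=(S-S_0)/4$ and $f=(S_1-S)/4$ take values in $[0,\omega]$, and make the first term $J$ and $-J$ respectively. Together with $\kappa_0\|\nabla\psi\|^2\le Q\le\kappa\|\nabla\psi\|^2$, this yields
$$|J|\le\omega y,\qquad \kappa_0\big(\lambda^2-\tfrac{S_*}4\big)\le Q\le\kappa\big(\lambda^2-\tfrac{S_\star}4\big).\tag{10}$$

For a spinor-valued 1-form $\varphi$, Cauchy–Schwarz gives pointwise
$$\sum_k\Big|\sum_{j\ne k}B_{kj}\varphi_j\Big|^2\le(n-1)\sum_k\sum_{j\ne k}|B_{kj}\varphi_j|^2\le(n-1)^2\mu^2|\varphi|^2 .\tag{11}$$
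The same holds with $C,\zeta$ in place of $B,\mu$. (The bound on $J$ and inequality (11) are the estimates of [K0, Lemma 2.2] and [K, Lemma 2.2].)

Put $\Theta_k=\delta C_k+\frac1{4n}e_k\,dS$. By (4) we have $e_k\Theta_k=0$, so Pythagoras gives
$$|\Theta\psi|^2=|\delta C\,\psi|^2-\tfrac1{16n}|dS|^2|\psi|^2\le\vartheta|\psi|^2 .$$
By (4) and (5),
$$U=(\tau_k,\Theta_k\psi),\qquad V=-\lambda(\tau_k,\rho^\circ_k\psi)+\tfrac{\lambda^2}n\langle S\rangle .$$
Cauchy–Schwarz now gives
$$U\le\sqrt{x\vartheta},\qquad V\le|\lambda|r_1\sqrt x+\tfrac{S_1}n\lambda^2,\qquad Z\le(n-1)\zeta\sqrt{xy}.\tag{12}$$

### Step 3. Conclusion

Insert the bounds (6) and (10)–(12) into the identities of Step 1. Identity (9) gives (a). Identity (7), with $\|\tau\|^2\le x$ and $\|\delta B\,\psi\|^2\le\eta$, gives (b). Identity (8) gives (d). Eliminating $V$ between (8) and (9) yields
$$\|C\psi\|^2-\tfrac1{4n}\langle|\rho|^2\rangle-\tfrac1n(Q+J)=\tfrac{2n-1}nU+2Z,$$
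which gives (c). ∎

## 4. Proof of Theorem 1

Weaken Theorem 2(b) by replacing its last $\sqrt x$ by $\sqrt y$. Each inequality of Theorem 2 then has the form
$$L\le2\sqrt x\,(u_1+\dots+u_p),$$
with $p=2,2,2,3$ in cases (a), (b), (c), (d). If $\delta W=0$ then $\eta=0$. If $\delta R=0$ then $\delta C=0$, so $dS=0$ by (4) and $\vartheta=0$. In those cases of (b)–(d) we omit the zero summand, which lowers $p$ by one.

For $t\ge0$,
$$tL\le x+t^2(u_1+\dots+u_p)^2\le x+p\,t^2(u_1^2+\dots+u_p^2).\tag{13}$$
In the four cases, $p\sum u_i^2$ equals
$$\begin{aligned}
&\text{(a)}\ \ \tfrac12(\vartheta+\lambda^2r_1^2), &&\text{(b)}\ \ p\big(\eta+(n-1)^2\mu^2y\big),\\
&\text{(c)}\ \ p\big((\tfrac{2n-1}{2n})^2\vartheta+(n-1)^2\zeta^2y\big),\qquad &&\text{(d)}\ \ p\big(\vartheta+(n-1)^2\zeta^2y+\tfrac{\lambda^2r_1^2}{4n^2}\big).
\end{aligned}$$
Substituting the definitions of $x,y$ and collecting the terms in $\lambda^2$ gives, in each case,
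$$x-tL+p\,t^2\sum u_i^2=\tfrac{n-1}n\,\alpha(t)\lambda^2-\tfrac14\beta(t).$$
By (13) this is nonnegative, which is (1). ∎

## 5. Complements

The proof is complete, and nothing in this section is needed for it.

### A better Weyl estimate

Solving Theorem 2(b) for $\sqrt x$ gives the following.

**Corollary 3.** *If $\nu_0>0$, every eigenvalue of $D$ satisfies*
$$\lambda^2\ge\frac{nS_0}{4(n-1)}+\frac n{n-1}\cdot\frac{\nu_0^2}{\big(\sqrt\eta+\sqrt{\eta+2(n-1)\mu\nu_0}\,\big)^2}.$$
*If also $\delta W=0$, then*
$$\lambda^2\ge\frac{nS_0}{4(n-1)}+\frac{n}{2(n-1)^2}\cdot\frac{\nu_0}{\mu}.$$

For $\delta W=0$, fixed $S_0>0$ and small $\nu_0/\mu$, the gain over Friedrich's bound in [K, Corollary 4.1] is quadratic in $\nu_0/\mu$. Here it is linear.

### Strictness

**Proposition 4.** *If $x>0$, then (1) is strict in cases (a) and (b), for every $t\ge0$.*

*Proof.* Suppose equality holds. Then $t>0$, and (13) forces every $u_i$ to equal $\sqrt x/(pt)>0$. All the bounds used in Step 3 for that case are also equalities.

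In case (a) we argue as in [FK1, §2]. We have $\sqrt x=t|\lambda|r_1$, so equality in the bound for $V$ gives $\tau_k=-t\lambda\rho^\circ_k\psi$ with $\tau\not\equiv0$. At a point where $\tau\ne0$, choose a unit eigenvector $X$ of $\rho^\circ$ with eigenvalue $\sigma>0$. Its Ricci eigenvalue exceeds $\kappa_0$, and
$$\nabla_X\psi=-\lambda\big(\tfrac1n+t\sigma\big)X\psi\neq0 .$$
Hence $Q>\kappa_0\|\nabla\psi\|^2$, contradicting equality in (10).

In case (b) we have $\mu>0$ and $\tau\not\equiv0$, and (11) is an equality for $\varphi=\tau$. So the spinor $\chi_k=B_{kj}\tau_j$ (no sum) does not depend on $j\ne k$. By (2), $\sum_{k\ne j}e_k\chi_k=0$ for every $j$. These $n$ equations force each $e_k\chi_k$ (no sum) to vanish. The left side of (11) is then zero, so $\mu\tau=0$, a contradiction. ∎

Kirchberg [K, Remark 4.2(ii)] left open whether the optimized Weyl bounds in his Corollaries 4.1 and 4.3 can be attained. If $\nu_0>0$, they cannot. Indeed, $x>0$ by Theorem 2(b). Moreover $\beta/\alpha$ in case (b) approaches its limit at $t=\infty$ from above, so it attains its maximum at a finite $t$, where Proposition 4 applies.

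### Two corrections to the arXiv version of [K]

Neither affects inequality (1).

First, [K, Theorem 5.2] also writes $\beta/\alpha$ as $S_0+t\gamma/\alpha$. The printed $\gamma_4$ contains misprints, and should be read as $(\beta-S_0\alpha)/t$.

Second, the closed form in [K, Corollary 3.2] needs a proviso when $S_0<0$. In case (a), Kirchberg's constants $A,a,b,c$ are given by
$$\alpha=1+bt+\tfrac14c^2t^2,\qquad\beta-S_0\alpha=At\big(1-\tfrac12at\big).$$
Let $A>0$ and $q=\sqrt{a^2+2ab+c^2}$. If $t=2/(a+q)$ is a positive real number, then Theorem 1(a) and Proposition 4 at this $t$ give his bound
$$\lambda^2>\frac n{4(n-1)}\Big(S_0+\frac A{a+b+q}\Big).$$

The condition on $t$ cannot be dropped. Take the product of two closed surfaces of curvatures $-1$ and $-2$, each with an odd spin structure. Each factor has a harmonic spinor [A], so the product has $\lambda=0$. Here
$$S_0=-6,\quad A=2,\quad a=-4,\quad b=\tfrac23,\quad c^2=\tfrac83 .$$
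Thus $a+b+q=(\sqrt{120}-10)/3$ lies in $(0,\frac13)$, and the displayed lower bound is positive. In this example $a+q<0$.

## References

[A] M. F. Atiyah, *Riemann surfaces and spin structures*, Ann. Sci. École Norm. Sup. (4) 4 (1971), 47–62.

[F1] Th. Friedrich, *Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkrümmung*, Math. Nachr. 97 (1980), 117–146.

[F2] Th. Friedrich, *Dirac Operators in Riemannian Geometry*, Graduate Studies in Mathematics 25, AMS, 2000.

[FK1] Th. Friedrich and K.-D. Kirchberg, *Eigenvalue estimates of the Dirac operator depending on the Ricci tensor*, arXiv:math/0104121.

[FK2] Th. Friedrich and K.-D. Kirchberg, *Eigenvalue estimates for the Dirac operator depending on the Weyl tensor*, arXiv:math/0105055.

[K0] K.-D. Kirchberg, *A relation between the Ricci tensor and the spectrum of the Dirac operator*, arXiv:math/0201279.

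[K] K.-D. Kirchberg, *Curvature dependent lower bounds for the first eigenvalue of the Dirac operator*, arXiv:math/0310307.

Statement numbers refer to the arXiv versions.
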